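\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amssymb,amsthm,amsmath,mathtools}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Qlb}{\overline{\Q}_{\ell}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\et}{\textup{\'et}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
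\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Shaf}{Shaf}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\begin{document}

\title[K3 surfaces and small Galois extensions]{The Shafarevich conjecture for K3 surfaces and small Galois extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Takamatsu proved that, over a finitely generated field $F$ of characteristic $0$, only finitely many K3 surfaces have $\ell$-adic cohomology unramified over a given model of $F$. We show that the maximal unramified extension in this theorem can be replaced by any Galois extension $L/F$ with finitely many subextensions of each degree, however ramified. More strongly, among K3 surfaces over extensions $K/F$ of bounded degree, only finitely many geometric isomorphism classes have a line in their transcendental cohomology which is stable under the absolute Galois group of $KL$. Thus the Tate conjecture holds over the infinite field $KL$ with finitely many exceptions. We also obtain geometric finiteness when each inertia group is only assumed to act by scalars on some non-zero subrepresentation of the transcendental cohomology. The geometric statements hold for hyper-K\"ahler varieties of any fixed deformation type with $b_2\geq 5$.
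\end{abstract}

\maketitle

\section{Introduction}
By the theorems of Faltings \cite{Fal} and Zarhin \cite{Zar85}, there are only finitely many abelian varieties of given dimension over a number field with good reduction outside a given finite set of places. The analogue for K3 surfaces was established in steps by Andr\'e \cite{And}, She \cite{She} and Takamatsu \cite{Tak}. The strongest form is cohomological \cite[Theorem 1.0.1]{Tak}. Let $F$ be a finitely generated field of characteristic $0$, and let $R$ be a \emph{model} of $F$, that is, a finitely generated normal subring with fraction field $F$. Then only finitely many K3 surfaces over $F$ have second $\ell$-adic cohomology unramified at all height $1$ primes of $R[1/\ell]$.

The hypothesis says that the absolute Galois group $G_L$ of one particular field $L$, the maximal extension unramified at these primes, acts trivially on the whole cohomology. In this paper we weaken both the condition on $L$ and the condition on the action. A Galois extension $L/F$ is called \emph{small} if it has only finitely many subextensions of each finite degree. The maximal unramified extension above is small \cite{HH}. So is every extension with topologically finitely generated Galois group, and these can be ramified at infinitely many primes (see \cite{Ram}). For a K3 surface $X$ over a finite extension of $F$, let $V_\ell(X)\subset H^2_{\et}(X_{\Fb},\Q_\ell(1))$ be the orthogonal complement of the N\'eron--Severi group of $X_{\Fb}$.

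\begin{theorem}[compare with Theorem \ref{main}]\label{intromain}
Fix a small Galois extension $L/F$, a prime number $\ell$ and an integer $d\geq1$. The following set is finite:
\[
\left\{X_{\Fb}\ \left|
\begin{array}{l}
X\textup{ is a K3 surface over a field $K$ with }[K:F]\leq d,\\
\textup{an open subgroup of $G_{KL}$ stabilizes a line in }V_\ell(X)\otimes\Qlb
\end{array}\right.\right\}/\Fb\textup{-isom}.
\]
\end{theorem}

Nothing is assumed about the ramification of $L$, of $K$ or of $X$. A first consequence is a Shafarevich theorem for every small extension.

\begin{corollary}\label{introshaf}
For every small Galois extension $L/F$ and every prime number $\ell$, the set $\Shaf_\ell(F,L)$ of $F$-isomorphism classes of K3 surfaces $X$ over $F$ such that $G_L$ acts trivially on $H^2_{\et}(X_{\Fb},\Q_\ell(1))$ is finite.
\end{corollary}

For comparison, consider the field cut out by the $\ell$-adic cohomology of infinitely many K3 surfaces over $F$. Takamatsu's theorem says that this field is not unramified over any model of $F$. Corollary \ref{introshaf} says that it contains infinitely many extensions of one fixed degree.

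A second consequence is that theorems known over finitely generated fields remain true over $KL$ for almost all K3 surfaces. Fix an embedding $\Fb\subset\C$ and let $\bG$ be the Mumford--Tate group of $H^2(X(\C),\Q(1))$. We say that $X$ is \emph{of product type} if $\Lie\bG^{\mathrm{der}}$ is a sum of two simple ideals over $\Q$. This forces the geometric Picard number to be $2$ modulo $4$.

\begin{corollary}\label{introtate}
Fix $L$, $\ell$ and $d$ as in Theorem \ref{intromain}. Outside finitely many $\Fb$-isomorphism classes, every K3 surface $X$ over a field $K$ with $[K:F]\leq d$ has the following properties.
\begin{enumerate}
\item For every finite extension $K'/KL$, the $G_{K'}$-invariants of $H^2_{\et}(X_{\Fb},\Q_\ell(1))$ are spanned by divisor classes, and the $\ell$-primary part of $\Br(X_{\Fb})^{G_{K'}}$ is finite.
\item If $X$ is not of product type, the image of $G_{KL}$ in $\GL(V_\ell(X))$ contains an open subgroup of $\bG^{\mathrm{der}}(\Q_\ell)$.
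\end{enumerate}
\end{corollary}

In the original setting of ramification, we can let both $\ell$ and the relevant piece of cohomology vary with the prime.

\begin{theorem}\label{introram}
Let $R$ be a model of $F$.
\begin{enumerate}
\item Consider the K3 surfaces $X$ over $F$ such that, for every height $1$ prime $\p$ of $R$, there are a prime number $\ell\notin\p$ and a non-zero $G_F$-subrepresentation of $V_\ell(X)\otimes\Qlb$ on which inertia at $\p$ acts by scalars. They form finitely many $\Fb$-isomorphism classes.
\item Consider the K3 surfaces $X$ over $F$ such that, for every height $1$ prime $\p$ of $R$, some $V_\ell(X)$ with $\ell\notin\p$ is unramified at $\p$. Those for which $X_{\Fb}$ has no non-trivial symplectic automorphism of finite order form finitely many $F$-isomorphism classes. This includes all those of geometric Picard number at most $8$.
\end{enumerate}
\end{theorem}

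The remaining hypotheses are needed. The bound on $[K:F]$ and the exclusion of product type cannot be removed, smallness cannot be dropped from Corollary \ref{introshaf}, and $8$ cannot be replaced by $9$ (see Section \ref{examples}). We obtain no effective bound for any of the finite sets.

\begin{remark}
Takamatsu's theorem follows from Corollary \ref{introshaf} with $\ell=2$ and his $\ell$-independence lemma \cite[Lemma 5.0.1]{Tak}. Fu, Li, Takamatsu and Zou \cite{FLTZ} extended it to hyper-K\"ahler varieties of a fixed deformation type, again assuming that all of $H^2$ is unramified. We prove Theorem \ref{intromain}, Corollary \ref{introtate} and Theorem \ref{introram} (1) for every deformation type with $b_2\geq5$, so they also strengthen the finiteness of geometric isomorphism classes in \cite{FLTZ}.

For $L=F$, Theorem \ref{intromain} is the finiteness of K3 surfaces of CM type in bounded degree, due to Orr and Skorobogatov \cite[Theorem B]{OS}. Finiteness for abelian varieties over number fields on whose whole Tate module inertia acts by scalars was studied by Das and Rajan \cite{DR1,DR2}. Valloni proved finiteness statements in bounded degree within an isogeny class of K3 surfaces \cite{Val2}, and used class numbers to bound CM fields \cite{Val1}. Our Proposition \ref{oneclass} and Lemma \ref{cmfield} are auxiliary results of these two kinds, proved here in the generality that we need.
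\end{remark}

The proofs in \cite{And,She,Tak,FLTZ} show that a Kuga--Satake variety has good reduction and then apply the Shafarevich conjecture for abelian varieties. We have no control of bad reduction, so we apply Faltings' trace argument directly to one simple factor of the adjoint Galois representation. This requires elements of $G_F$ whose eigenvalues lie in a finite set independent of $X$, whatever the reduction of $X$ may be. We construct a dense set of such elements from chains of discrete valuations. Commelin's theorem on the Mumford--Tate conjecture for products \cite{Com} turns the finiteness of these representations into a finiteness of Hodge structures. The integral open image theorem of Cadoret and Moonen \cite{CM} then controls the lattices.

Section 2 collects known results. Section 3 constructs the Frobenius elements and a variant of the Kuga--Satake variety. Section 4 proves the main theorem. Section 5 proves the $\ell$-independence statement needed for Theorem \ref{introram}, and Section 6 contains the remaining proofs and the examples.

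\section{K3 surfaces and their Hodge structures}
\subsection{Basic definitions}\label{basic}
Throughout, $F\subset\C$ is finitely generated over $\Q$ and $\Fb$ is its algebraic closure in $\C$. Algebraic extensions $K$ of $F$ are taken in $\Fb$, and $G_K=\Gal(\Fb/K)$. A subscript $\ell$ denotes the tensor product with $\Z_\ell$.

Fix a compact irreducible hyper-K\"ahler manifold $M$ with $b\coloneqq b_2(M)\geq5$, for example a K3 surface. A \emph{variety of type $M$} is a smooth projective variety $X$ over a finite extension $K/F$ such that $X(\C)$ is deformation equivalent to $M$. We say that it is \emph{defined in degree $\leq d$} if $[K:F]\leq d$.

Give $H^2(X(\C),\Z(1))$ the negative $\langle\ ,\ \rangle$ of the Beauville--Bogomolov form; for a K3 surface this is minus the cup product. Let $T(X)$ be the orthogonal complement of $\NS(X_{\Fb})$, and put $V=V(X)=T(X)\otimes\Q$. This is an irreducible Hodge structure of weight $0$. The form is negative definite on the plane $P=V_\R\cap(V^{1,-1}\oplus V^{-1,1})$ and positive definite on $P^\perp$. On $V$ it is proportional to $\int xy\eta^{\dim X-2}$, where $\eta$ is an ample class over $K$. It is therefore preserved by the Galois representation $\rho_\ell\colon G_K\to\GL(V_\ell)$.

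\begin{definition}
We call $X$ and $X'$ \emph{isogenous} if $V(X)\simeq V(X')$ as Hodge structures. The isomorphism need not be an isometry.
\end{definition}

Let $\bG$ be the Mumford--Tate group of $V$, and let $E$ be the algebra of Hodge endomorphisms of $V$. By Zarhin \cite{Zar83}, $E$ is a totally real or CM field. We regard it as a subfield of $\C$ through its action on $V^{1,-1}$, and write $\iota$ for the inclusion. Let $E_0$ be its maximal totally real subfield and $m=\dim_EV$. Write $\langle\ ,\ \rangle=\tr_{E/\Q}\circ\phi$, with $\phi$ symmetric or hermitian over $E$. There are three cases (\cite{Zar83}, \cite[Lemma 3.2]{vG08}).
\begin{itemize}
\item[(O)] $E=E_0$, $m\geq3$ and $\bG=\Res_{E/\Q}\SO(V,\phi)$.
\item[(U)] $E\neq E_0$, $m\geq2$ and $\bG=\Res_{E_0/\Q}\mathrm{U}(V,\phi)$.
\item[(CM)] $E\neq E_0$, $m=1$ and $\bG=\Res_{E_0/\Q}\mathrm{U}(V,\phi)$ is a torus.
\end{itemize}
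Put $\g=\Lie\bG^{\mathrm{der}}$. It is zero in case (CM). It is a sum of two simple ideals in case (O) when $m=4$ and the discriminant of $\phi$ is a square. In all other cases it is simple over $\Q$. The eigenspaces $V_\sigma\subset V\otimes\Qlb$, for $\sigma\colon E\to\Qlb$, are irreducible and pairwise non-isomorphic representations of $\Lie\bG$.

\subsection{Galois actions and the Torelli theorem}
In the next theorem, $N$ and $N'$ are direct summands of tensor constructions on the Hodge structures $H^2(X(\C),\Q(1))$ and $H_1(A,\Q)$, for varieties $X$ of type $M$ and complex abelian varieties $A$.

\begin{theorem}[{\cite{Del82}, \cite[Theorem 1.5.1]{And}}]\label{AH}
All Hodge classes in these Hodge structures are absolute Hodge. Thus every $\tau\in\Aut(\C)$ gives conjugates $\tau N$ and isomorphisms $\tau_*\colon N_\ell\to(\tau N)_\ell$, and every Hodge morphism $f\colon N\to N'$ has a conjugate Hodge morphism $\tau f$ with $\tau_*\circ f=\tau f\circ\tau_*$. This identity holds for all $\ell$ and in de Rham cohomology. If $N$ and $N'$ are defined over $K$, then $G_K$ acts on the $\Q$-vector space $\Hom_{\mathrm{Hdg}}(N,N')$ with open kernel.
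\end{theorem}

By Minkowski's theorem, the index of this kernel is bounded in terms of the dimension of the space. The de Rham identity, applied to $H^0(X,\Omega^2)$, shows that $G_K$ preserves $E\subset\C$ and that
\begin{equation}\label{semilinear}
\rho_\ell(\tau)\circ e=\tau(e)\circ\rho_\ell(\tau)\qquad(\tau\in G_K,\ e\in E).
\end{equation}
Let $\bG(\Z_\ell)$ be the stabilizer of $T(X)_\ell$ in $\bG(\Q_\ell)$.

\begin{theorem}\label{MT}
Let $X$ and $X'$ be varieties of type $M$ over $K$.
\begin{enumerate}
\item Let $\fm$ be the Lie algebra of the Mumford--Tate group of $V(X)\oplus V(X')$. The image of $G_K$ in $\GL(V_\ell(X)\oplus V_\ell(X'))$ has Lie algebra $\fm_\ell$. In particular, $\rho_\ell(G_K)$ has Lie algebra $(\Lie\bG)_\ell$.
\item The index of $\rho_\ell(G_K)\cap\bG(\Z_\ell)$ in $\bG(\Z_\ell)$ is bounded independently of $\ell$.
\end{enumerate}
\end{theorem}
\begin{proof}
The Mumford--Tate conjecture for $V(X)$ is due to Tankeev and Andr\'e \cite[Theorem 1.6.1]{And}. The abelian motives satisfying it are closed under direct sums \cite{Com}. By Bogomolov's theorem, the Galois image is open in its Zariski closure (see \cite[Section 1]{CM}). This gives (1).

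For K3 surfaces, (2) follows from \cite[Theorem B]{CM}. In general, the Mumford--Tate group $\widetilde\bG$ of the classical Kuga--Satake variety of $V$ is an extension of $\bG$ by the homotheties. The connected $\ell$-adic monodromy group of this abelian variety lies in $\widetilde\bG$, contains the homotheties and surjects onto $\bG$, so it equals $\widetilde\bG$. By \cite[Theorem A (i)]{CM}, the Galois image has bounded index in $\widetilde\bG(\Z_\ell)$. Since $\widetilde\bG\to\bG$ has connected kernel, it is surjective on $\Z_\ell$-points for almost all $\ell$. The other primes are covered by (1).
\end{proof}

\begin{lemma}\label{torelli}
The varieties of type $M$ for which $T(X)$ lies in a given Hodge isometry class form finitely many $\Fb$-isomorphism classes.
\end{lemma}
\begin{proof}
For K3 surfaces this is \cite[Proposition 4.4]{OS}. In general, the N\'eron--Severi lattice has bounded rank and discriminant, so $H^2(X(\C),\Z(1))$ lies in finitely many Hodge isometry classes. By Verbitsky's Torelli theorem and the finite index of the monodromy group (see \cite{Mar}), $X_\C$ lies in finitely many birational classes. As $b\geq5$, each contains finitely many projective hyper-K\"ahler manifolds (\cite[Corollary 1.5]{MY} together with \cite{AV}).
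\end{proof}

\section{A variant of the Kuga--Satake construction}
\subsection{Preparation I: Frobenius elements}
Fix a prime number $\ell$. Let $k$ be a field of characteristic $0$ with a discrete valuation of residue characteristic different from $\ell$, and extend it to a valuation $\bar v$ of $\bar k$. An abelian variety $A$ over $\bar k$ has a semi-abelian reduction $A_0$ at $\bar v$, which is an extension of an abelian variety $A_1$ by a torus $S$. Let $S'$ be the corresponding torus for the dual of $A$. By \cite[Expos\'e IX, Sections 2 and 3]{SGA7}, the rational Tate module $H_1(A,\Q_\ell)$ has a filtration with graded pieces
\begin{equation}\label{graded}
X_*(S)\otimes\Q_\ell(1),\qquad H_1(A_1,\Q_\ell),\qquad X^*(S')\otimes\Q_\ell.
\end{equation}
It is compatible with homomorphisms and with conjugation by the decomposition group of $\bar v$. For a semistable model over a finite extension of $k$, inertia acts unipotently, and the last piece is the quotient by the inertia invariants.

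\begin{definition}
Let $k$ be a perfect field of characteristic different from $\ell$, and let $q>1$ be an integer. We call $\gamma\in\Gal(\bar k/k)$ a \emph{Weil element of norm $q$} if it acts on $\Q_\ell(1)$ by $q$ and the following hold for every abelian variety $A$ over $\bar k$.
\begin{enumerate}
\item[(a)] For every $n\geq1$ and every quasi-isogeny $\alpha\colon\gamma^nA\to A$, the characteristic polynomial of $\alpha\circ\gamma^n_*$ on $H_1(A,\Q_\ell)$ has rational coefficients.
\item[(b)] For every model of $A$ over a finite extension of $k$ and all sufficiently divisible $N$, the eigenvalues of $\gamma^N$ on $H_1(A,\Q_\ell)$ have absolute logarithmic Weil height at most $N\log q$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{dense}
Weil elements are dense in $G_F$.
\end{lemma}
\begin{proof}
The arithmetic Frobenius $\gamma$ of $\mathbb{F}_q$ is a Weil element, because $\gamma^n_*$ is induced by the relative Frobenius isogeny $A\to\gamma^nA$, and (b) is Weil's theorem.

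Next let $k$ and $\bar v$ be as above, with perfect residue field. Suppose that $\gamma$ lies in the decomposition group and reduces to a Weil element $\bar\gamma$ of norm $q$. On the first and last pieces of \eqref{graded}, $\alpha\circ\gamma^n_*$ is given by rational matrices. On the middle piece it is $\alpha_1\circ\bar\gamma^n_*$, where $\alpha_1$ is the reduction of $\alpha$. For sufficiently divisible $N$, the eigenvalues of $\gamma^N$ are among $q^N$, $1$ and the eigenvalues of $\bar\gamma^N$ on $A_1$. So $\gamma$ is a Weil element of norm $q$.

Now let $F'/F$ be finite Galois and $\theta\in\Gal(F'/F)$. We lift $\theta$ to a Weil element by induction on the transcendence degree. For number fields, use Chebotarev's theorem and the preceding paragraphs. Otherwise write $F$ as a finite extension of $F_1(t)$, with $t$ transcendental over $F_1$. By Hilbert's irreducibility theorem, there is $c\in F_1$ such that the place $t=c$ is inert in the Galois closure of $F'/F_1(t)$. The residue fields $\kappa\subset\kappa'$ of $F\subset F'$ at this place satisfy $\Gal(\kappa'/\kappa)=\Gal(F'/F)$, and $\kappa$ is finite over $F_1$. By induction, $\theta$ lifts to a Weil element over $\kappa$. Any lift of this element to the decomposition group is as required.
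\end{proof}

\subsection{Preparation II: an algebra with involution}\label{algebra}
Let $X$ be a variety of type $M$ over $K$, in case (O) or (U). The following is a form of Deligne's construction \cite[Section 2.3]{Del79}; see also \cite{vG01,vG08}. Let $C$ be the even Clifford algebra of $(V,\phi)$ over $E$ in case (O), and let $C=\End_E(V)$ in case (U). Put
\[
B=C\otimes_\Q\Q(i),\qquad E'=E_0\otimes_\Q\Q(i).
\]
Then $B$ is a semisimple algebra over the field $E'$, and $\dim_\Q B$ is bounded in terms of $b$. It inherits from $V$ a Hodge structure of weight $0$, with $\Q(i)$ of type $(0,0)$. By \eqref{semilinear}, the group $G_{KE(i)}$ acts on $B_\ell$ by $E'$-algebra automorphisms, trivially on $\Q(i)$. The usual inclusion $\g_\ell\subset C_\ell\subset B_\ell$ is equivariant.

Let $*$ be the involution of $B$ given by complex conjugation on $\Q(i)$ and by the reversal, respectively the adjoint, on $C$. Decompose $C_\R=\prod C_\sigma$ and $B_\R=\prod B_\sigma$ over the real places $\sigma$ of $E_0$. We define $j\in C_\iota$ as follows. In case (O), put $j=e_1e_2$ for an orthogonal basis of $P$ with $e_1^2=e_2^2=-1$. In case (U), $V\otimes_{E_0,\iota}\R$ is a vector space over $E\otimes_{E_0,\iota}\R=\C$ in which $P$ is a line; let $j$ be $\sqrt{-1}$ on $P$ and $-\sqrt{-1}$ on its orthogonal complement.

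Let $J\in B_\R$ have component $j$ at $\iota$ and component $1\otimes i$ at every other place. Put $h(x+y\sqrt{-1})=x+yJ$.

\begin{lemma}\label{J}
After replacing $j$ by $-j$ if necessary, the following hold.
\begin{enumerate}
\item We have $J^2=-1$ and $J^*=-J$. Conjugation by $h$ gives the Hodge structure of $B$.
\item We have $\tr_{B_\R/\R}(J^{-1}x^*Jx)>0$ for all non-zero $x\in B_\R$.
\item The element $j$ has both eigenvalues $\pm\sqrt{-1}$ on every non-zero $C_\iota\otimes_\R\C$-module.
\end{enumerate}
\end{lemma}
\begin{proof}
The Hodge structure of $V$ lets $z\in\C^\times$ rotate $P$ by the angle $2\arg z$ and fix $P^\perp$. In both cases, conjugation by $h(z)$ is the automorphism induced by this rotation or by its inverse. This gives (1).

At $\sigma\neq\iota$, the form is positive definite and $J$ is central, so (2) is clear. At $\iota$ in case (U), $x\mapsto j^{-1}x^*j$ is the adjoint for the positive definite form obtained by changing the sign on $P$. In case (O), complete $e_1,e_2$ to an orthogonal basis with $e_k^2=1$ for $k\geq3$. Each even monomial $x$ satisfies $j^{-1}x^*jx=1$, and distinct monomials are orthogonal for the trace form. This gives (2).

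In case (O), $j$ is conjugate to $-j$ by $e_1e_3$. In case (U), it is non-scalar in both matrix factors of $C_\iota\otimes\C$, since $m\geq2$. This gives (3).
\end{proof}

\subsection{The construction}
Let $W$ be the left $B$-module $B$, with the complex structure on $W_\R$ given by left multiplication by $J$. For $a\in B_\R$ with $a^*=-a$, the form $\psi_a(x,y)=\tr(ax^*y)$ is alternating and $J$-invariant. By Lemma \ref{J} (2), $\psi_a(x,Jx)$ is positive definite for $a=J^{-1}$, and hence for some nearby rational $a$. Therefore $W=H_1(A,\Q)$ for a complex abelian variety $A$.

Right multiplication embeds $B^{\mathrm{op}}$, and in particular $E'$, in $\End(A)\otimes\Q$. Left multiplication $B\otimes W\to W$ is a Hodge morphism by Lemma \ref{J} (1).

\begin{prop}\label{KS}
Let $\tau\in\Aut(\C/KE(i))$. There is an $E'$-linear quasi-isogeny $\alpha\colon\tau A\to A$ such that, for every $\ell$, the automorphism $u_\ell=\alpha\circ\tau_*$ of $W_\ell$ satisfies
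\[
u_\ell(xw)=\tau(x)\,u_\ell(w)\qquad(x\in B_\ell,\ w\in W_\ell).
\]
Moreover, $A$ can be defined over $\Fb$.
\end{prop}
\begin{proof}
Since $\tau$ fixes $X$, $E$ and $\phi$, we have $\tau B=B$. By Theorem \ref{AH}, the conjugate of left multiplication is a Hodge morphism $B\otimes\tau W\to\tau W$ with $\tau_*(xw)=\tau(x)\tau_*(w)$. This formula shows that $\tau W$ is a $B$-module which becomes free of rank $1$ after tensoring with $\Q_\ell$. As $B$ is semisimple, there is a $B$-linear isomorphism $\alpha\colon\tau W\to W$. It remains to see that $\alpha$ is a Hodge morphism.

Let $h'$ be the Hodge structure of $\tau W$, transported to $W$ by $\alpha$. Both $h$ and $h'$ induce the Hodge structure of $B$ by conjugation. Hence $h'=hc$, where $c$ is a homomorphism from the Deligne torus to the centralizer of $B_\R$. We show that $c$ is trivial at each real place of $E_0$.

Consider the embeddings $\sigma'\colon E'\to\C$ with $\sigma'|_{E_0}\neq\iota$ and $\sigma'(i)=-\sqrt{-1}$. They do not occur in $\Lie A$. This set of embeddings is stable under $\tau$, so they do not occur in $\Lie\tau A$ either. Thus the complex structure $h'(\sqrt{-1})$ is multiplication by $i$ at every place other than $\iota$, and $c$ is trivial there.

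At $\iota$, take a non-zero weight space of $c$, of type $(r,s)$. It is a $C_\iota\otimes\C$-module. By Lemma \ref{J} (3), both types $(r-1,s)$ and $(r,s-1)$ occur in $h'$. As $h'$ has only the types $(-1,0)$ and $(0,-1)$, we get $r=s=0$. So $h'=h$.

In particular, all conjugates of $A$ under $\Aut(\C/\Fb)$ are isogenous to $A$, so they form countably many isomorphism classes. This implies that $A$ has a model over $\Fb$ \cite{GD}.
\end{proof}

\begin{corollary}\label{eigen}
Let $\gamma\in G_F$ be a Weil element and $n\geq1$. There is a finite set, depending only on $\gamma$, $n$ and $b$, which contains the eigenvalues of $\gamma^n$ on $\g_\ell$ for every variety $X$ of type $M$ over any $K$ with $\gamma^n\in G_{KE(i)}$.
\end{corollary}
\begin{proof}
We may exclude case (CM). Let $q$ be the norm of $\gamma$, and let $\beta$ be such an eigenvalue. By Proposition \ref{KS}, $\gamma^n$ acts on $\g_\ell\subset B_\ell\subset\End(W_\ell)$ as conjugation by $u_\ell$. So $\beta$ is a quotient of two eigenvalues of $u_\ell$. By property (a), it is algebraic of degree at most $(\dim B)^2$.

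Choose a model of $A$ over a finite extension of $K$. By Theorem \ref{AH}, the inclusion $B_\ell\subset\End(W_\ell)$ is equivariant for an open subgroup of $G_F$. For sufficiently divisible $N$, the number $\beta^{N/n}$ is thus a quotient of two eigenvalues of $\gamma^N$ on $W_\ell$. By (b), $\beta$ has height at most $2n\log q$. Northcott's theorem finishes the proof.
\end{proof}

\section{Proof of the main theorem}
\subsection{Statements}
In this section we fix a small Galois extension $L/F$, a prime number $\ell$ and an integer $d\geq1$. For a variety $X$ of type $M$ over $K$, let $\fn$ be the Lie algebra of the normal subgroup $\rho_\ell(G_{KL})$ of $\rho_\ell(G_K)$. By Theorem \ref{MT} (1), it is an ideal of $(\Lie\bG)_\ell$.

\begin{definition}
We say that $X$ is \emph{$L$-degenerate} if there is no non-zero ideal $\fa$ of the $\Q$-Lie algebra $\g$ with $\fa_\ell\subset\fn$.
\end{definition}

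\begin{theorem}\label{main}
The $L$-degenerate varieties of type $M$ defined in degree $\leq d$ form finitely many $\Fb$-isomorphism classes.
\end{theorem}

This implies Theorem \ref{intromain}. Indeed, suppose that $\fa_\ell\subset\fn$ with $\fa\neq0$. A line stable under an open subgroup of $G_{KL}$ is stable under $\fa$, and is killed by $\fa$ because $\fa$ is semisimple. But the subspace of $V$ killed by $\fa$ is a proper Hodge substructure, so it is zero.

Theorem \ref{main} is the combination of the next two propositions.

\begin{prop}\label{classes}
The $L$-degenerate varieties of type $M$ defined in degree $\leq d$ form finitely many isogeny classes.
\end{prop}

\begin{prop}\label{oneclass}
The varieties of type $M$ defined in degree $\leq d$ which are isogenous to a given one form finitely many $\Fb$-isomorphism classes.
\end{prop}

\subsection{Proof of Proposition \ref{classes}}
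We begin with Faltings' trace argument \cite[proof of Satz 5]{Fal}, in group-theoretic form.

\begin{lemma}\label{faltings}
Let $\Gamma$ be a profinite group with finitely many open subgroups of each index. Let $\Omega/\Q_\ell$ be finite and $n\geq1$. There is an open normal subgroup $\Gamma_1\subset\Gamma$ with the following property. Two semisimple continuous representations of $\Gamma$ over $\Omega$ of dimension at most $n$ are isomorphic if their traces agree on a set of representatives of $\Gamma/\Gamma_1$.
\end{lemma}
\begin{proof}
Let $\varpi$ be a uniformizer of $\Omega$. Let $\Gamma_1$ be the intersection of the open subgroups of index at most $|\oo_\Omega/\varpi|^{2n^2}$. The $\oo_\Omega$-span $\mathcal{A}$ of the image of $\Gamma$ in the sum of two such representations is an algebra which is free of rank at most $2n^2$. Hence $\Gamma_1$ has trivial image in $(\mathcal{A}/\varpi\mathcal{A})^\times$. By Nakayama's lemma, any set of representatives spans $\mathcal{A}$, so the traces agree on $\Gamma$.
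\end{proof}

The Lie algebra $\g$ does not see the center of $\bG$. The next lemma controls the center.

\begin{lemma}\label{cmfield}
Only finitely many CM fields occur as the field $E$ of a variety of type $M$ defined in degree $\leq d$.
\end{lemma}
\begin{proof}
Let $\widetilde E\subset\C$ be the Galois closure of $E$. Take a CM type $\Phi$ containing $\iota$, and let $\Phi'$ be obtained by replacing $\iota$ with $\bar\iota$. Let $A_\Phi$ and $A_{\Phi'}$ be abelian varieties over $\overline\Q$ of these types. The Hodge structures
\[
N=\textstyle\bigwedge^m_EV,\qquad N'=\Hom_E(H_1(A_\Phi,\Q),H_1(A_{\Phi'},\Q))
\]
have rank $1$ over $E$. Both have type $(1,-1)$ at $\iota$, type $(-1,1)$ at $\bar\iota$ and type $(0,0)$ elsewhere. So there is an $E$-linear Hodge isomorphism $f\colon N\to N'$.

Let $\tau\in G_{K\widetilde E}$. Choose a finite id\`ele $s$ of $\widetilde E$ whose Artin symbol is the restriction of $\tau$, and put $t=\mathrm{N}_{\widetilde E/E}(s)$. The main theorem of complex multiplication \cite[Theorem 11.2]{Mil} gives an $E$-linear quasi-isogeny $\tau A_\Phi\to A_\Phi$ whose composite with $\tau_*$ acts on $H_1(A_\Phi,\A_f)$ by the reflex norm
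\[
\prod_{\varphi\in\Phi}\varphi^{-1}\bigl(\mathrm{N}_{\widetilde E/\varphi E}(s)\bigr),
\]
for a suitable normalization of the Artin symbol. The same holds for $\Phi'$. We obtain an $E$-linear Hodge isomorphism $\alpha\colon\tau N'\to N'$ with $\alpha\circ\tau_*=\bar t/t$.

On the other hand, $\tau N=N$, and by compactness $\tau$ acts on $N\otimes\A_f$ by an element of $\widehat\oo_E^\times$. We have $\tau_*\circ f=\tau f\circ\tau_*$ and $\alpha\circ\tau f\in E^\times f$. It follows that $\bar t/t\in E^\times\widehat\oo_E^\times$. In other words, the ideal class of $t$ is fixed by complex conjugation.

The number field $K\widetilde E\cap\overline\Q$ has degree at most $d\cdot b!\cdot[F\cap\overline\Q:\Q]$. Hence the classes of these id\`eles $t$ form a subgroup of bounded index in $\Cl(E)$. By the ambiguous class number formula, at most $2^{r+b}|\Cl(E_0)|$ classes are fixed by conjugation, where $r$ is the number of finite primes ramified in $E/E_0$. Writing $D_E$ for the absolute value of the discriminant, we get
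\[
|\Cl(E)|/|\Cl(E_0)|\ll2^r\ll_\varepsilon D_E^{\varepsilon}.
\]
The regulators of $E$ and $E_0$ differ by a bounded factor, and $D_{E_0}\leq D_E^{1/2}$. So the Brauer--Siegel theorem in degree at most $b$ gives $|\Cl(E)|/|\Cl(E_0)|\gg_\varepsilon D_E^{1/4-\varepsilon}$. Thus $D_E$ is bounded.
\end{proof}

Let $\mu\in(\Lie\bG)_\C$ be the element acting by $r$ on $V^{r,-r}$. For an ideal $\fa$ of $\g$, let $\mu_\fa$ be its component in $\fa_\C$.

\begin{lemma}\label{pairs}
Let $X$ run over the $L$-degenerate varieties of type $M$ defined in degree $\leq d$, and let $\fa$ run over the simple ideals of $\g$. The pairs $(\fa,\mu_\fa)$ form finitely many classes under isomorphisms of $\Q$-Lie algebras.
\end{lemma}
\begin{proof}
Let $\Omega$ be the compositum of the extensions of $\Q_\ell$ of degree at most $b^2$; it is finite over $\Q_\ell$. There are at most $b^2$ simple ideals in $\g\otimes\Qlb$, so all of them are defined over $\Omega$.

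\emph{Step 1: a representation attached to $(X,\fa)$.} Since $\fa_\ell\not\subset\fn$, some simple ideal $\fs$ of $\fa\otimes\Omega$ is not contained in $\fn\otimes\Omega$. Then $[\fn,\fs]=0$. Let $U$ be the stabilizer of $\fs$ in $G_{KE(i)}$. Its index in $G_F$ is at most $D\coloneqq2db^3$. By Theorem \ref{MT} (1), the representation $r\colon U\to\Aut(\fs)$ is irreducible, and the Lie algebra of its image spans $\ad\fs$ over $\Omega$.

The normal subgroup $r(U\cap G_L)$ of $r(U)$ has zero Lie algebra, so it is finite. It is therefore centralized by an open subgroup of $r(U)$, and so commutes with $\ad\fs$. An automorphism $\theta$ of $\fs$ commuting with $\ad\fs$ satisfies $\ad(\theta x)=\ad x$, so it is the identity. Hence $r$ factors through a representation $\bar r$ of the image $\overline U$ of $U$ in $\Gal(L/F)$.

\emph{Step 2: there are finitely many pairs $(\overline U,\bar r)$.} As $L/F$ is small, there are finitely many possibilities for $\overline U$. Fix one. Lemma \ref{faltings} applies to $\overline U$ and the dimension bound $b^2$. By Lemma \ref{dense}, we can choose finitely many Weil elements $\gamma_k\in G_F$ whose images $\bar\gamma_k$ represent $\overline U/\Gamma_1$. They do not depend on $X$.

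Put $n=D!$. For every $X$ giving this $\overline U$, we have $\gamma_k^n\in U$ and $\bar r(\bar\gamma_k)^n=r(\gamma_k^n)$. By Corollary \ref{eigen}, the eigenvalues of $\bar r(\bar\gamma_k)$ lie in a finite set independent of $X$. So do the traces, and Lemma \ref{faltings} leaves finitely many isomorphism classes of $\bar r$.

\emph{Step 3: the pair $(\overline U,\bar r)$ determines $(\fa,\mu_\fa)$.} Suppose that $(X,\fa,\fs)$ and $(X',\fa',\fs')$ give the same pair. Then $\fs\simeq\fs'$ as representations of $U\cap U'$. By Theorem \ref{MT} (1), they are isomorphic as representations of the Mumford--Tate Lie algebra $\fm$ of $V(X)\oplus V(X')$. So no element of $\fm$ acts non-trivially on $\fs$ and trivially on $\fs'$. Hence the image of $\fm$ in $\fa\oplus\fa'$ is a proper subalgebra.

This image surjects onto both simple factors. By Goursat's lemma, it is the graph of an isomorphism $\fa\to\fa'$ over $\Q$. Since $(\mu,\mu')\in\fm_\C$, this isomorphism takes $\mu_\fa$ to $\mu'_{\fa'}$.
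\end{proof}

We can now prove Proposition \ref{classes}. Put $Z=\Q$ in case (O), and $Z=E$ in the other cases. By Lemmas \ref{cmfield} and \ref{pairs}, there are finitely many triples $(Z,\g,\mu_\g)$ up to isomorphism. Fix one. The space $V$ is a $Z$-linear representation of bounded dimension of the semisimple Lie algebra $\g$, and there are finitely many such representations. Fix one of these as well.

The Hodge structure is determined by $\mu=\mu_\g+z$, where $z\in Z\otimes\C$. On each eigenspace of $Z$, the element $z$ is a scalar and the eigenvalues of $\mu$ lie in $\{-1,0,1\}$. This leaves finitely many choices of $z$. \qed

\subsection{Proof of Proposition \ref{oneclass}}
In this subsection $\ell$ runs over all primes. Let $X_0$ over $K_0$ be the given variety, and let $V$, $E$, $\bG$ and $\bG(\Z_\ell)$ refer to $X_0$. Let $X$ over $K$ be isogenous to $X_0$, with $[K:F]\leq d$. Identify $V(X)$ with $V$ by a Hodge isomorphism. Then $T=T(X)$ is a lattice in $V$ with its own form, and $T^\vee\subset V$ denotes the dual for that form.

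Let $U\subset G_{KK_0}$ be the kernel of the action on $\NS(X_{\Fb})$ and on $\Hom_{\mathrm{Hdg}}(V(X),V)$. By Minkowski's theorem, its index in $G_{K_0}$ is bounded independently of $X$. The Galois representations of $X$ and $X_0$ on $V_\ell$ agree on $U$. By Theorem \ref{MT} (2), there is an integer $e\geq1$, independent of $X$ and $\ell$, such that
\begin{equation}\label{powers}
g^e\in\rho_\ell(U)\qquad\text{for all }g\in\bG(\Z_\ell).
\end{equation}
Fix an order $\oo$ in $\End_E(V)$.

\begin{lemma}\label{span}
There is an integer $c\geq1$ such that, for every $\ell$, the $\Z_\ell$-span of the elements $g^e-1$ with $g\in\bG(\Z_\ell)$ contains $c\oo_\ell$.
\end{lemma}
\begin{proof}
The group $\bG$ is connected, so $\bG(\Q)$ is Zariski dense. Since $V$ is irreducible with commutant $E$, the group $\bG(\Q)$ spans the simple algebra $\End_E(V)$. The elements $g-1$ span a non-zero two-sided ideal, so they span the whole algebra.

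The $e$-th power map of $\bG$ is dominant. Hence there are $g_1,\dots,g_n\in\bG(\Q)$ such that the $g_k^e-1$ form a $\Q$-basis of $\End_E(V)$. For almost all $\ell$, the $g_k$ lie in $\bG(\Z_\ell)$ and the $g_k^e-1$ form a basis of $\oo_\ell$. For each remaining $\ell$, the group $\bG(\Z_\ell)$ is Zariski dense, so the span is open in $\End_E(V)_\ell$.
\end{proof}

Let $\delta$ be the absolute value of the discriminant of $\Lambda=H^2(X(\C),\Z(1))$. It depends only on $M$. Since $T$ is primitive in $\Lambda$, every element of $\delta T^\vee_\ell$ is the orthogonal projection $x_V$ of some $x\in\Lambda_\ell$. An element $\tau\in U$ fixes $x-x_V$, so
\[
(\tau-1)x_V=(\tau-1)x\in\Lambda_\ell\cap V_\ell=T_\ell.
\]
Also $(\tau-1)T_\ell\subset T_\ell$. By \eqref{powers} and Lemma \ref{span}, we obtain
\[
c\oo\cdot T\subset T,\qquad c\delta T^\vee\subset T.
\]

The first inclusion says that $T$ is a module over the fixed order $\Z+c\oo$. By the Jordan--Zassenhaus theorem, there are finitely many such lattices in $V$ up to multiplication by $E^\times$. Changing the identification $V(X)=V$, we may therefore assume that $T$ is a fixed lattice.

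The form of $X$ is $\langle ax,y\rangle$ for some $a\in E_0^\times$, where $\langle\ ,\ \rangle$ is the form of $X_0$. Its integrality on $T$ confines $a$ to a fixed lattice in $E_0$. The second inclusion bounds its discriminant, and hence the norm of $a$. So $a$ lies in finitely many orbits under $\oo_{E_0}^\times$. The units $u$ with $uT=T$ form a subgroup of finite index, and for these $a$ and $au^2$ give Hodge isometric lattices. Thus $T(X)$ lies in finitely many Hodge isometry classes, and Lemma \ref{torelli} applies. \qed

\section{$\ell$-independence}
We show that a condition on inertia at one eigenspace, for one $\ell$, propagates to the adjoint representation for all $\ell$.

\begin{lemma}\label{lindep}
Let $X$ be a variety of type $M$ over $F$. Let $v$ be a discrete valuation of $F$ with residue characteristic $p\neq2$, possibly $p=0$. Let $I\subset G_F$ be the inertia group of an extension $\bar v$ to $\Fb$. Suppose that $I$ acts by scalars on a non-zero $G_F$-subrepresentation of $V\otimes\Qlb$, for some $\ell\neq p$. Then $I$ acts trivially on $\g_{\ell'}$ for every prime number $\ell'\neq p$.
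\end{lemma}

\subsection{Proof of Lemma \ref{lindep}}
We may exclude case (CM), and we use the notation of Section 3. By Theorem \ref{MT} (1) and Section \ref{basic}, the subrepresentation contains some $V_\sigma$. As $I$ preserves $V_\sigma$, it fixes $E$ by \eqref{semilinear}. It fixes $i$ because $p\neq2$.

Choose $\sigma'\colon E'\to\Qlb$ extending $\sigma|_{E_0}$, and write $B_{\sigma'}$ and $W_{\sigma'}$ for the corresponding eigenspaces. In case (O), $I$ acts on $V_\sigma$ by signs. In case (U), it acts by scalars on $V_\sigma$ and on its dual $V_{\bar\sigma}$. In both cases it acts trivially on $B_{\sigma'}$.

We first show that $A$ has good reduction at $\bar v$, adapting Andr\'e's argument (see \cite[Proposition 4.2.4]{Tak}). Choose a finite extension $K'/F$ over which $A$ has a semistable model, its endomorphisms are defined, and $B_\ell\otimes W_\ell\to W_\ell$ is equivariant. An element of $I\cap G_{K'}$ commutes on $W_{\sigma'}$ with both left and right multiplication by $B_{\sigma'}$. So it acts through the center of this semisimple algebra. Being unipotent, it acts trivially. Hence the last piece of \eqref{graded} has zero $\sigma'$-component. The dimension of this component is $\dim_{E'}X^*(S')_\Q$, so $S'$ is trivial. Thus the reduction $A_0$ is an abelian variety, and $W_{\ell'}=H_1(A_0,\Q_{\ell'})$ for all $\ell'\neq p$.

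Now let $\tau\in I$, extend it to $\C$, and take $\alpha\colon\tau A\to A$ from Proposition \ref{KS}. Since $\tau$ acts trivially on the residue field of $\bar v$, the reduction of $\tau A$ is again $A_0$, and $\tau_*$ specializes to the identity. So $\alpha$ reduces to an element $u\in\End(A_0)\otimes\Q$ which induces $u_{\ell'}$ for every $\ell'\neq p$.

Let $\mathcal{E}$ be the centralizer of $E'$ in $\End(A_0)\otimes\Q$. It is an $E'$-vector space containing $u$ and the subspace $B^{\mathrm{op}}$. The map $\mathcal{E}_\ell\to\End(W_\ell)$ is injective, and so is its $\sigma'$-component
\[
\mathcal{E}\otimes_{E',\sigma'}\Qlb\longrightarrow\End(W_{\sigma'}).
\]
By Proposition \ref{KS}, the image of $u\otimes1$ commutes with left multiplication by $B_{\sigma'}$, so it is a right multiplication. Hence $u\otimes1\in B^{\mathrm{op}}\otimes_{E',\sigma'}\Qlb$, and therefore $u\in B^{\mathrm{op}}$. It follows that $u_{\ell'}$ commutes with left multiplication by $B_{\ell'}$. By Proposition \ref{KS} again, $\tau$ acts trivially on $B_{\ell'}\supset\g_{\ell'}$. \qed

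\section{Corollaries}
\subsection{The remaining statements of the introduction}
We use that the automorphism group of a K3 surface in characteristic $0$ acts faithfully on $H^2$ \cite[Chapter 15]{Huy}.

\begin{proof}[Proof of Corollary \ref{introshaf}]
By Theorem \ref{intromain}, it suffices to consider the members $X$ of $\Shaf_\ell(F,L)$ which admit an isomorphism $f\colon X_{\Fb}\to X_{0,\Fb}$ with a fixed member $X_0$. The group $G_F$ acts on the space of Hodge morphisms $H^2(X_0(\C),\Q(1))\to H^2(X(\C),\Q(1))$ through a finite group of bounded order. The subgroup $G_L$ acts trivially. As $L/F$ is small, there is a finite extension $F'/F$, independent of $X$, such that $G_{F'}$ acts trivially.

For $\tau\in G_{F'}$, the isomorphisms $\tau f$ and $f$ agree on $H^2$, so they are equal. Thus $X_{F'}\simeq X_{0,F'}$. There are only finitely many such twists of $X_0$ by \cite[Corollary 1.0.3]{Tak}.
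\end{proof}

\begin{proof}[Proof of Corollary \ref{introtate}]
By Theorem \ref{main}, we may assume that $X$ is not $L$-degenerate. As shown after that theorem, $V_\ell^{G_{K'}}=0$. This gives the first assertion of (1). The $\ell$-primary part of $\Br(X_{\Fb})$ is of cofinite type with rational Tate module $V_\ell$, which gives the second. If $X$ is not of product type, then $\g$ is simple, so $\g_\ell\subset\fn$. This gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{introram}]
We may localize $R$, so assume that it is smooth over $\Z[1/2]$. Let $L$ be the fixed field of all inertia groups at height $1$ primes of $R$. By purity, $\Gal(L/F)=\pi_1(\operatorname{Spec}R)$, so $L/F$ is small \cite{HH}. For $X$ as in (1), Lemma \ref{lindep} shows that $G_L$ acts trivially on $\g\otimes\Q_2$. Hence $X$ is $L$-degenerate for the prime $2$, and Theorem \ref{main} gives (1).

For (2), it now suffices to consider those $X$ with an isomorphism $f\colon X_{\Fb}\to X_{0,\Fb}$, for a fixed $X_0$ over $F$. Localize $R$ so that $X_0$ has a smooth proper model over it. Let $\tau$ be an inertia element at $\p$, and choose $\ell\notin\p$ with $V_\ell(X)$ unramified at $\p$. Since $\tau$ acts trivially on the cohomology of $X_0$, it acts on $H^2_{\et}(X_{\Fb},\Q_\ell(1))$ as the automorphism $f^{-1}\circ\tau f$ or its inverse. This automorphism is trivial on $T(X)$ and has finite order on $\NS(X_{\Fb})$. It is therefore symplectic of finite order, hence trivial. So the whole second cohomology of $X$ is unramified at $\p$, and \cite[Theorem 1.0.1]{Tak} applies.

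Finally, by Nikulin's theorem, a projective K3 surface with a non-trivial symplectic automorphism of finite order has Picard number at least $9$ \cite[Chapter 15, Section 1]{Huy}.
\end{proof}

\subsection{Some remarks}\label{examples}
\begin{remark}
The bound on the degree in Theorem \ref{intromain} is necessary, even when $G_L$ acts trivially. Let $L/\Q$ be the maximal extension unramified at all odd primes. For a root of unity $\zeta\neq1$ of $2$-power order, the curve $A_\zeta\colon y^2=x(x-1)(x-\zeta)$ over $\Q(\zeta)$ has good reduction away from $2$. So $G_L$ acts trivially on the $2$-adic cohomology of the Kummer surface of $A_\zeta\times A_\zeta$. These surfaces form infinitely many geometric isomorphism classes.
\end{remark}

\begin{remark}
Product type must be excluded in Corollary \ref{introtate} (2). Fix an elliptic curve $A$ over $F$ without complex multiplication. The $\ell$-adic Lie extension $L=F(A[\ell^\infty])$ is small. Let $A'$ run over the elliptic curves over $F$ without complex multiplication which are not geometrically isogenous to $A$. The Kummer surface of $A\times A'$ has $\g=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, while $\fn$ lies in the second factor.
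\end{remark}

\begin{remark}
Let $X$ be a K3 surface with an involution over $F$, and write $H^2_{\et}(X_{\Fb},\Q_\ell(1))=H^+\oplus H^-$ for its eigenspaces. The twist of $X$ by a quadratic character $\chi$ has cohomology $H^+\oplus(H^-\otimes\chi)$. As $H^-\neq0$, infinitely many characters give infinitely many $F$-isomorphism classes.

Suppose first that $X\in\Shaf_\ell(F,L)$. Then the finiteness of this set forces $L/F$ to have only finitely many quadratic subextensions. If $\Gal(L/F)$ is a pro-$2$ group, it is then topologically finitely generated. So in this situation $\Shaf_\ell(F,L)$ is finite if and only if $L/F$ is small.

Suppose next that the involution is symplectic and that $X$ has geometric Picard number $9$. Such surfaces exist over a suitable $F$ \cite{vGS}. All the twists have the same $V_\ell$, so Theorem \ref{introram} (2) does not extend to Picard number $9$. For the same reason, Theorem \ref{intromain} does not hold with $F$-isomorphism classes.
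\end{remark}

\end{document}
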